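\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sect}[1]{\bigskip\noindent #1\par\nopagebreak\medskip}
\newcommand{\state}[1]{\medskip\noindent #1\ }
\newcommand{\pf}{\medskip\noindent Proof.\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{A Finitely Based Unary Variety with Solvable, but not Uniformly Solvable, Word Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mekler, Nelson and Shelah asked whether a finitely based variety of unary algebras with solvable word problem must have uniformly solvable word problem. The answer is no. We give a finitely based variety with two unary operations in which each finitely presented algebra has a word problem solvable in linear time, while the uniform problem is undecidable for presentations with one generator and one relation. Examples among groupoids and quasigroups follow, and we determine exactly which finite types admit a finitely based example.
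\end{abstract}

\sect{\S0. INTRODUCTION}

One may ask either of two things of the word problem for a variety $V$:

(1) that every algebra finitely presented in $V$ have some algorithm for deciding equality of terms;

(2) that one algorithm do this for all of them, with the presentation as part of its input.

\noindent We speak of \emph{solvable} word problem in the first case and of \emph{uniformly solvable} word problem in the second.

Mekler, Nelson and Shelah [9] constructed a finitely based variety of finite type satisfying (1) but not (2). It simulates a Turing machine by means of unary, binary and ternary operations. They asked whether unary operations alone could suffice, and also asked for examples inside familiar classes of algebras. Deli\'c [3] later found a finitely based discriminator variety with solvable word problem and undecidable equational theory. A nontrivial discriminator variety cannot be unary. Recursively based examples go back to Wells [12]; see also [2]. Recently Bodart [1] found a finitely generated group $G$ in which membership is decidable for each finitely generated subgroup, but not uniformly. The $G$-sets form a unary variety satisfying (1) but not (2). It is not finitely based, because $G$ modulo a central subgroup of order two is the lamplighter group. To our knowledge the question about finitely based unary varieties has remained open.

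We answer it with a finitely based variety that has just two unary operations (Theorem 5.4). Every finitely presented algebra in this variety has a word problem solvable in \emph{linear time}. Yet one cannot decide whether a certain fixed equation follows from a given presentation with \emph{one generator and one relation}. From this variety we obtain finitely based varieties of groupoids and of quasigroups which satisfy (1) but not (2), and whose equational theories are decidable (Theorem 6.2). Finally, we show that a finite type admits a finitely based example if and only if it contains two unary operations or an operation of larger arity (Theorem 7.1). So the type in Theorem 5.4 cannot be reduced.

The difficulty with a simulated machine is that the relations of a presentation may interfere with its computation. We use Hilbert's tenth problem instead. We construct a set $D\subseteq\Z^m$, defined by quadratic equations, for which one cannot decide whether $D$ meets a given subgroup of finite index. This is a Diophantine counterpart of the set of integers used in [1, \S2]. The coordinates of the points of $D$ all grow at different rates. As a result, for each \emph{fixed} subgroup of $\Z^m$ it is easy to tell which of its cosets meet $D$.

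The unary operations describe an action of a nilpotent group, in which certain points are marked. That products of subgroups of nilpotent groups can express quadratic equations is known; see K\"onig, Lohrey and Zetzsche [6]. By itself, such an encoding may produce a single presentation with unsolvable word problem. We prevent this by marking many additional points, so that the only substantial question a presentation can pose is whether a coset of a fixed subgroup meets $D$.

We do not know whether there is an example of the form ``all $G$-sets'' with $G$ a finitely presented group, or ``all $R$-modules'' with $R$ a finitely presented ring.

\sect{\S1. DEFINITIONS}

A \emph{finite presentation} ${\cal P}=(X,R)$ consists of a finite set $X$ of generators and a finite set $R$ of equations between terms in $X$. Its word problem relative to a variety is to decide whether two given terms have the same value in the algebra which ${\cal P}$ presents in that variety. If they do, we say that ${\cal P}$ \emph{entails} their equality.

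Running times refer to multitape Turing machines. Terms are written out in full and integers are written in binary. Implied constants may depend on everything that has been fixed, including the presentation.

Unary operations are written on the right. Until \S5 our algebras have finitely many sorts, which are disjoint and may be empty. Each operation maps one specified sort to another, and each variable or generator has a specified sort.

We use two results from the literature. The first is Evans' theorem that the variety of all algebras of a finite type has uniformly solvable word problem ([4]; see also [9, Corollary 1.2]). The second is the theorem of Davis, Putnam, Robinson and Matiyasevich [8]: every recursively enumerable (r.e.) set of tuples of natural numbers is a projection of the set of integer zeros of an integer polynomial. By Skolem's device of naming partial products, the polynomial may be replaced by a \emph{quadratic system}, that is, a finite system of equations of degree at most two with integer coefficients. We also use the standard facts that a finitely generated nilpotent group is finitely presented and that all its subgroups are finitely generated.

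\state{Lemma 1.1.}{\it In a finite unary type with no laws, each finite presentation has a word problem solvable in linear time.}

\pf In the presented algebra, consider the finite partial subalgebra formed by the values of the generators and of the subterms of the relations. Complete it freely, by attaching a tree wherever an operation is undefined. The completion satisfies the relations, is generated by the generators, and maps onto the presented algebra. Hence it is isomorphic to that algebra.

To compare two terms, evaluate each in the partial algebra for as long as possible. They are equal exactly when the evaluations stop at the same element with the same string of operations unread.\eop

\sect{\S2. THE MANY-SORTED VARIETY}

\sect{2.1 A SYSTEM OF QUADRATIC EQUATIONS}

Fix a many-one complete r.e.\ set $S$ of odd primes. For an odd prime $p$ put $d_p=2^pp$.

\state{Lemma 2.1.}{\it There is a quadratic system whose set $U\subseteq\Z^r$ of integer solutions has the following properties.

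{\rm(i)} If $u\in U$, then $u_1\geq1$ and $u_1/2\leq u_i\leq 3u_1/2$ for all $i$.

{\rm(ii)} An odd prime $p$ is in $S$ if and only if $d_p$ divides $u_1$ for some $u\in U$.

{\rm(iii)} There are $O(\sqrt n)$ points $u\in U$ with $u_1\leq n$, and they can be listed in time $O(\sqrt n\log^2n)$.}

\pf Take a quadratic system in $z_1,\ldots,z_l$ whose integer solutions project, in the first two coordinates, onto $\{(d_p,p!):p\in S\}$. Add unknowns $w_0,\ldots,w_l,w,u_1$ and the equations
$$w_0=1+\sum z_i^2,\qquad w_{j+1}=w_j^2\quad(0\leq j<l),$$
$$w=z_2w_l,\qquad u_1=z_1(1+w).$$
In any solution, every unknown other than $u_1$ has absolute value at most $w$, and $1\leq w\leq u_1/2$. Make the invertible linear change of unknowns which adds $u_1$ to each of the others, and call the results $u_2,\ldots,u_r$. This gives (i).

In any solution $u_1=2^pp\,(1+p!\,w_l)$ for some $p\in S$, and every $p\in S$ occurs. Suppose that $q$ is an odd prime and that $d_q$ divides this number. The last factor is odd, so $q\leq p$. Then $q$ divides $p!$, so it does not divide the last factor. Hence $q=p$, which proves (ii).

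Finally, $u_1\geq w_0^{2^l}\geq|z_i|^{2l}$. So the solutions with $u_1\leq n$ arise from the $O(\sqrt n)$ tuples $z$ with all $|z_i|\leq n^{1/(2l)}$. For each tuple, we compute the other unknowns and test the equations by a bounded number of operations on integers with $O(\log n)$ digits. This proves (iii).\eop

We now re-embed $U$ so that no two coordinates have the same order of magnitude. Write $\|x\|=\max|x_i|$.

\state{Proposition 2.2.}{\it There is a map $Q:\Z^m\to\Z^k$, given by integer polynomials of degree at most two, whose zero set $D$ has the following properties.

{\rm(i)} An odd prime $p$ is in $S$ if and only if $d_p$ divides $x_1$ for some $x\in D$.

{\rm(ii)} For each subgroup $L$ of $\Z^m$ there is an algorithm which, given $x\in\Z^m$, decides in time $O(1+\|x\|)$ whether $x+L$ meets $D$.}

\pf Put $N=2r^2+1$ and $e(i,j)=(i-1)r+j$ for $1\leq i,j\leq r$. The numbers $e(i,j)$ and $N-e(i,j)$ together run through $1,\ldots,N-1$ without repetition. For $u\in\Z^r$ let $b=u_1^2+1$. Let $\Phi(u)\in\Z^m$ have first coordinate $u_1$, and remaining coordinates
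$$\begin{array}{ll}
b^e&(1\leq e\leq N+r),\\[2pt]
u_ib^{e(i,j)}\ \mbox{ and }\ u_jb^{N-e(i,j)}&(1\leq i,j\leq r),\\[2pt]
u_i(b^{N+i}+1)&(1\leq i\leq r).
\end{array}$$
Let $D=\Phi(U)$. Then (i) follows from Lemma 2.1(ii).

We show that $D$ is defined by a quadratic system in $x_1,\ldots,x_m$. Write $B_e$ for the unknown in the position of $b^e$. Every other unknown, including $x_1$, is in the position of some $u_i\pi(b)$, where $\pi$ is a polynomial. Let $\hat\pi$ be the expression of degree at most one obtained from $\pi(b)$ by writing $B_e$ for $b^e$ when $e\geq1$. First impose
$$B_1=x_1^2+1,\qquad B_{e+1}=B_1B_e\quad(1\leq e<N+r).$$
Next, whenever unknowns $x'$ and $x''$ are in the positions of $u_i\pi'(b)$ and $u_i\pi''(b)$ for the same $i$, impose
$$x'\hat\pi''=x''\hat\pi'.$$

In an integer solution of these equations, $B_e=b^e$ with $b=x_1^2+1$, so every $\hat\pi$ is positive. Hence the solution is given by the formulas for $\Phi(u)$ with $u$ rational. Both $u_ib^{e(i,1)}$ and $u_i(b^{N+i}+1)$ are integers, and the two multipliers are coprime. So $u_i$ is an integer. The equations so far therefore define exactly $\Phi(\Z^r)$.

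Now multiply each equation defining $U$ by the nonzero number $b^N$. Since
$$u_iu_jb^N=(u_ib^{e(i,j)})(u_jb^{N-e(i,j)}),\qquad u_ib^N=(u_ib^{e(i,1)})\,b^{N-e(i,1)},$$
the result has degree at most two in the coordinates of $\Phi(u)$. Adding these equations gives a quadratic system $Q(x)=0$ defining $D$.

It remains to prove (ii). If $L$ has finite index, the algorithm computes the coset of $x$ and consults a finite table.

Otherwise fix a nonzero integer linear form $\ell$ vanishing on $L$. By Lemma 2.1(i), for $u\in U$ each coordinate of $\Phi(u)$ lies between two positive constant multiples of a power $u_1^\kappa$. The exponent $\kappa$ is $2e$ for $b^e$, and is $1+2\deg\pi$ for $u_i\pi(b)$. These exponents are positive and pairwise distinct. So one term of $\ell(\Phi(u))$ dominates the rest when $u_1$ is large, and there is a constant $c$ with
$$u_1\leq c\,(1+|\ell(\Phi(u))|)\qquad\mbox{for all }u\in U.$$
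If $\Phi(u)\in x+L$, then $\ell(\Phi(u))=\ell(x)$, so $u_1\leq c\,(1+|\ell(x)|)$. List the points of $U$ within this bound, and test for each whether $\Phi(u)-x\in L$. Membership in $L$ is expressed by fixed linear equations and congruences, so Lemma 2.1(iii) gives the required time bound.\eop

No claim is made that the table in the finite index case can be computed from $L$. By (i), it cannot.

\sect{2.2 THE GROUP}

The map $\beta(x,x')=Q(x+x')-Q(x)-Q(x')+Q(0)$ is symmetric and bilinear. Let $\Gamma$ be $\Z^m\times\Z^m\times\Z^k$ with the multiplication
$$(a,x,y)(a',x',y')=(a+a',\ x+x',\ y+y'+\beta(x,a')).$$
This is a finitely generated nilpotent group of class at most two. For every integer $n$,
$$(a,x,y)^n=\Bigl(na,\ nx,\ ny+\tfrac{n(n-1)}2\,\beta(x,a)\Bigr).\eqno(*)$$
We denote the coordinates of $\gamma\in\Gamma$ by $a(\gamma)$, $x(\gamma)$, $y(\gamma)$. The first two are homomorphisms to $\Z^m$. Writing ${\bf e}_j$ for standard basis vectors, put $\tau_j=(0,{\bf e}_j,0)$ for $1\leq j\leq m$. Define also, for $1\leq j\leq k$,
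$$\begin{array}{ll}
K_*=\{(a,0,0):a\in\Z^m\},&\\[2pt]
K_0=\{(x,x,Q(x)-Q(0)):x\in\Z^m\},\quad&c_0=(0,0,Q(0)),\\[2pt]
K_{\pm j}=\{(0,x,y):\pm y_j\geq0\},&c_{\pm j}=(0,0,\pm{\bf e}_j).
\end{array}$$
The sets $K_*$ and $K_0$ are subgroups isomorphic to $\Z^m$; for $K_0$ this follows from the definition of $\beta$. Each $K_{\pm j}$ is a submonoid isomorphic to $\Z^{m+k-1}\times\mathbb N$. Thus all of them are finitely generated as monoids. Let
$$P=\bigcup_{i=-k}^{k}K_*\,c_i\,K_i.$$

\state{Lemma 2.3.}{\it $P=\{(a,x,y):y\neq0\mbox{ or }x\in D\}$.}

\pf Multiplying out gives
$$K_*c_0K_0=\{(a,x,y):y=Q(x)\},\qquad K_*c_{\pm j}K_{\pm j}=\{(a,x,y):\pm y_j\geq1\}.$$
The sets of the second kind cover exactly the elements with $y\neq0$. An element with $y=0$ lies in the first set exactly when $Q(x)=0$.\eop

\sect{2.3 DEFINITION OF THE VARIETY}

Form a finite directed graph with vertices $\iota$, $*$ and $-k,\ldots,k$. The integer vertices are called \emph{terminal}. Each edge $e$ has a label $\lambda(e)\in\Gamma$. The edges are:

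\smallskip
one edge from $\iota$ to $*$, labelled $1$;

for each terminal $i$, one edge from $*$ to $i$, labelled $c_i$;

at each vertex $q\neq\iota$, finitely many loops whose labels generate the monoid $K_q$.
\smallskip

\noindent The label of a path is the product of the labels of its edges. Let $P_q$ be the set of labels of paths, possibly empty, from $q$ to a terminal vertex. Then $P_i=K_i$ for terminal $i$, and $P_\iota=P_*=P$.

Fix a finite monoid presentation of $\Gamma$ whose generators include the $\tau_j$ and all the edge labels. The variety $W$ has one sort for each vertex, and two further sorts $Y$ and $Z$. Its operations are:

\smallskip
$e:q\to q'$ for each edge $e$ from $q$ to $q'$;

$f_q:q\to Y$ for each vertex $q$;

$\gamma:Y\to Y$ for each of the chosen generators $\gamma$ of $\Gamma$;

$g,h:Y\to Z$.
\smallskip

\noindent Its laws, in a variable $\xi$ of the appropriate sort, are:

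\smallskip
I. $\xi u\approx\xi v$ for each defining relation $u=v$ of $\Gamma$.

II. $\xi ef_{q'}\approx\xi f_q\lambda(e)$ for each edge $e$ from $q$ to $q'$.

III. $\xi f_ig\approx\xi f_ih$ for each terminal vertex $i$.

IV. $\xi f_\iota\tau_j\approx\xi f_\iota$ for $2\leq j\leq m$.
\smallskip

\noindent (Laws I make the sort $Y$ a right $\Gamma$-set. Laws II and III force $g$ and $h$ to agree on $\xi f_qP_q$. Laws IV serve only to reduce the number of relations in \S3 to one.)

\sect{2.4 THE FINITELY PRESENTED ALGEBRAS}

Let ${\cal P}=(X,R)$ be a finite presentation. We may assume that $R$ contains the instances of IV at the generators of sort $\iota$. No operation has values of that sort, so there are no other instances to consider.

For a term $T$ not of sort $Z$, form $\bar T$ by replacing its generator $\xi$ by a symbol $\bar\xi$, replacing each edge by its label, and deleting any $f_q$. Let $\Omega$ be the $\Gamma$-set with a generator $\bar\xi$ for each $\xi\in X$ not of sort $Z$, and a relation $\bar T=\bar T'$ for each relation $T=T'$ in $R$ not of sort $Z$. Call a point of $\Omega$ \emph{marked} if it belongs to $\bar\xi P_q$ for some vertex $q$ and some $\xi\in X$ of sort $q$. Let $X_Z$ be the set of generators of sort $Z$.

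\state{Proposition 2.4.}{\it The algebra presented by ${\cal P}$ in $W$ is as follows.

{\rm(i)} Two terms of a vertex sort are equal exactly when this follows, with no laws, from the relations of vertex sorts.

{\rm(ii)} The sort $Y$ is $\Omega$, and a term $T$ of this sort has value $\bar T$.

{\rm(iii)} The sort $Z$ is the quotient of the disjoint union $X_Z\cup(\Omega\times\{g,h\})$ obtained by identifying $(\omega,g)$ with $(\omega,h)$ for each marked $\omega$, and identifying the two sides of each relation of sort $Z$.}

\pf Take (i)--(iii) as the definition of the sorts of an algebra. Let edges act by concatenation, let $f_q$ send the class of $T$ to $\bar T$, and let $g$ and $h$ send $\omega$ to the classes of $(\omega,g)$ and $(\omega,h)$. The map $f_q$ is well defined because the relations of $\Omega$ include the translations of the relations of vertex sorts.

Laws I, II and IV and the relations $R$ hold by construction. A term of terminal sort is a generator followed by a path to a terminal vertex. Hence the images of the $f_i$, for $i$ terminal, together consist exactly of the marked points. This gives III.

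The algebra is generated by $X$, and every identification made in defining it follows from $R$ and the laws. So it is the presented algebra.\eop

\sect{\S3. NON-UNIFORMITY OF THE WORD PROBLEM}

For $d\geq1$, let ${\cal P}_d$ have one generator $\xi$, of sort $\iota$, and the one relation $\xi f_\iota\tau_1^d=\xi f_\iota$.

\state{Theorem 3.1.}{\it Let $p$ be an odd prime. Then ${\cal P}_{d_p}$ entails $\xi f_\iota g=\xi f_\iota h$ in $W$ if and only if $p\in S$.}

\pf For ${\cal P}_d$, the $\Gamma$-set $\Omega$ is the set of right cosets of
$$H=\langle\tau_1^d,\tau_2,\ldots,\tau_m\rangle=\{(0,x,0):d\mbox{ divides }x_1\},$$
and $\bar\xi$ is the coset $H$. There are no relations of sort $Z$. By Proposition 2.4, the equation holds exactly when $\bar\xi$ is marked, that is, when $H$ meets $P$. By Lemma 2.3, this happens exactly when $d$ divides $x_1$ for some $x\in D$. Now apply Proposition 2.2(i).\eop

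\sect{\S4. SOLVABILITY OF THE WORD PROBLEM IN LINEAR TIME}

\sect{4.1 COSETS IN THE GROUP}

\state{Lemma 4.1.}{\it If $\gamma\in\Gamma$ is given by a word of length $n$, then $\|a(\gamma)\|$ and $\|x(\gamma)\|$ are $O(n)$, and $\|y(\gamma)\|$ is $O(n^2)$. These coordinates can be computed in time $O(n)$.}

\pf The bounds follow from the multiplication formula. To compute the product, multiply the letters in adjacent pairs, then multiply the results in adjacent pairs, and so on. Round $j$ makes one pass over the current list and performs $O(n/2^j)$ group multiplications on coordinates with $O(j)$ digits. The total time is $O(\sum_j nj^2/2^j)=O(n)$.\eop

\state{Lemma 4.2.}{\it Fix a subgroup $H$ of $\Gamma$, and let $K$ be $\{1\}$ or one of the sets $P_q$. Given a word of length $n$ representing $\gamma$, one can decide in time $O(n)$ whether $H\gamma$ meets $K$.}

\pf First compute the coordinates of $\gamma$. Apart from one appeal to Proposition 2.2, the rest of the procedure uses a bounded number of arithmetic operations on integers with $O(\log n)$ digits.

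\smallskip
\underline{Case 1.} $K=\{1\}$, or $K=K_i$ with $i$ terminal.

Define a homomorphism $\varphi:\Gamma\to\Z^m$ by $\varphi(a,x,y)=a-x$ if $K=K_0$, and by $\varphi(a,x,y)=a$ otherwise. Its kernel $J$ contains $K$. We identify $J$ with the group $\Z^{m+k}$ through the isomorphism
$$(x,x,y)\mapsto(x,\,y-Q(x)+Q(0))\qquad\mbox{or}\qquad(0,x,y)\mapsto(x,y),$$
respectively. Then $K$ is either a subgroup or a half-space $\pm y_j\geq0$, and $H\cap J$ is a fixed subgroup $L$ of $\Z^{m+k}$.

Fix $\eta_1,\ldots,\eta_l\in H$ whose images form a basis of $\varphi(H)$. Solve $\sum n_i\varphi(\eta_i)=-\varphi(\gamma)$ in integers. If there is no solution, then $H\gamma$ misses $J$ and the answer is no. Otherwise compute $\gamma'=\eta_1^{n_1}\cdots\eta_l^{n_l}\gamma$ using $(*)$. Then $H\gamma\cap J=\gamma'+L$.

If $K$ is a subgroup, test whether $\gamma'$ lies in the fixed subgroup $L+K$. If $K$ is the half-space $\pm y_j\geq0$, the answer is yes exactly when $\gamma'\in K$ or $y_j$ is not identically zero on $L$.

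\smallskip
\underline{Case 2.} $K=P$.

Fix $\eta_1,\ldots,\eta_l\in H$ such that every element of $H$ has the form $\eta_1^{n_1}\cdots\eta_l^{n_l}$. Since commutators are central, generators of $H$ followed by their commutators will do. By $(*)$ and the multiplication formula, the coordinates of
$$y(\eta_1^{n_1}\cdots\eta_l^{n_l}\gamma)$$
are polynomials of degree at most two in $n_1,\ldots,n_l$. They vanish identically if and only if they vanish on $\{0,1,2\}^l$, and we test this.

If they do not vanish identically, then $H\gamma$ meets $P$ by Lemma 2.3. If they do, the same lemma shows that $H\gamma$ meets $P$ exactly when $x(\gamma)+x(H)$ meets $D$. Here $x(H)$ is a fixed subgroup of $\Z^m$ and $\|x(\gamma)\|=O(n)$. So Proposition 2.2(ii) settles the question in time $O(n)$.\eop

\sect{4.2 THE ALGORITHM}

\state{Theorem 4.3.}{\it Each finite presentation has a word problem solvable in linear time relative to $W$.}

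\pf We follow Proposition 2.4. Terms of vertex sorts are handled by Lemma 1.1.

The $\Gamma$-set $\Omega$ has finitely many orbits. Identify each with the set of right cosets of a subgroup, and fix a coset representative for each $\bar\xi$. A term of sort $Y$ then translates in linear time into an orbit and a coset $H\gamma$, with $\gamma$ given by a word. Two points $H\gamma$ and $H\gamma'$ of the same orbit are equal exactly when $H\gamma\gamma'^{-1}$ meets $\{1\}$. Lemma 4.2 decides this.

Let $\xi$ have vertex sort $q$, and let $\bar\xi=H\delta$. A point $H\gamma$ of the same orbit lies in $\bar\xi P_q$ exactly when the coset $(\delta^{-1}H\delta)\,\delta^{-1}\gamma$ meets $P_q$. So a bounded number of applications of Lemma 4.2 decides whether a point is marked.

For the sort $Z$, let $\equiv$ be the equivalence relation on $X_Z\cup(\Omega\times\{g,h\})$ which makes only the identifications at marked points. We have just shown that $\equiv$ is decidable in linear time. The relations of sort $Z$ merge finitely many of its classes. Fix a representative of each of those classes and a table recording which are merged. A bounded number of tests of $\equiv$ then decides equality in the sort $Z$.\eop

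\sect{\S5. A VARIETY WITH TWO UNARY OPERATIONS}

We now remove the sorts and reduce the number of operations. The use of a cyclic shift together with one element holding all the old generators follows the pattern of B.~H.~Neumann's two-generator embedding [10]. Here we must also keep track of all finitely presented actions.

\sect{5.1 DEFINITION OF THE VARIETY}

Let $C$ be the category whose objects are the sorts of $W$ and whose arrows are the composable strings of operations modulo laws I--IV. Write $1_\sigma$ for the identity arrow at $\sigma$. The free algebra of $W$ on one generator of sort $\sigma$ consists of the arrows starting at $\sigma$.

Adjoin to the arrows a zero $0$ and a new identity $1$, and give non-composable pairs of arrows the product $0$. This yields a monoid $C^+$. Let $o_0=1$, and let $o_1,\ldots,o_{\rho-1}$ list the operations of $W$ and the identity arrows. Put $\nu=\rho^2$.

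Consider matrices over $C^+$, indexed by $\Z/\nu\Z$, with at most one nonzero entry in each row and each column. They form a monoid under the usual multiplication, which requires no addition. Write $[i,c,j]$ for the matrix with entry $c$ in position $(i,j)$ and zeros elsewhere. Define two matrices, with all unspecified entries zero:

\smallskip
$s$ has entry $1$ in each position $(i,i+1)$;

$t$ has entry $o_\alpha$ in position $(\rho\alpha,-\alpha)$, for $0\leq\alpha<\rho$.
\smallskip

\noindent Let $M$ be the monoid generated by $s$ and $t$. Let $V$ be the variety of right $M$-sets, regarded as algebras with the two operations $s$ and $t$.

We have $s^\nu=1$. Each residue $l$ modulo $\nu$ is uniquely of the form $\alpha+\rho\alpha'$ with $0\leq\alpha,\alpha'<\rho$, and then
$$ts^lt=[\rho\alpha,\ o_\alpha o_{\alpha'},\ -\alpha'].$$
Taking $\alpha'=0$ and multiplying on both sides by powers of $s$, we obtain every $[i,o_\alpha,j]$. Hence $M$ contains every $[i,c,j]$ with $c\in C^+$. The formula also shows that a word containing $t$ at least twice represents a matrix of this form. Consequently
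$$I=\{[i,c,j]:c\mbox{ an arrow of }C\}\cup\{0\}$$
is an ideal of $M$ whose complement $F$ is finite. Note that $1,s,t\in F$.

Introduce a letter for each element of $F\cup\{0\}$ and for each triple $[i,o_\alpha,j]$ with $\alpha\geq1$. A \emph{standard word} is either a single letter from $F\cup\{0\}$, or a word
$$[i,o_{\alpha_1},0]\,[0,o_{\alpha_2},0]\cdots[0,o_{\alpha_l},j]$$
in which $o_{\alpha_1},\ldots,o_{\alpha_l}$ are composable arrows. For $l=1$ this means $[i,o_{\alpha_1},j]$.

\state{Lemma 5.1.}{\it A word in $s$ and $t$ can be converted to a standard word in linear time. The monoid $M$ is finitely presented, so $V$ is finitely based.}

\pf We may multiply a standard word on the right by $s$ or $t$ using finitely many rules. For a letter from $F\cup\{0\}$, fix a standard word for each of the two products. In the remaining case, the product of the last letter $[i,o,j]$ with $s$ or $t$ has one of the forms
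$$0,\qquad[i,o,j'],\qquad[i,o,0]\,[0,o',j'],$$
where $o'$ is one of the listed arrows and is composable with $o$. In the first case the whole word collapses to $0$; in the others we replace the last letter. This gives the conversion.

Take as relations these rules, the relations making $0$ a zero and $1$ the identity, and an expression of each letter as a word in $s$ and $t$. They reduce every word in the letters to a standard word.

Two distinct standard words have the same value only if they have the same outer indices $i,j$ and their strings represent the same arrow of $C$. Such strings are connected by laws I--IV and the rules for absorbing identity arrows. Writing an identity arrow for an empty side, we may regard these as finitely many equations between nonempty strings. For each such equation and each pair of outer indices, add the corresponding relation between standard words. We obtain a finite presentation of $M$.

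Eliminate all letters except $s$ and $t$. The laws $\xi u\approx\xi v$, for the resulting relations $u=v$, form a finite basis of $V$.\eop

\sect{5.2 SOLVABILITY OF THE WORD PROBLEM}

The elements $\varepsilon_{j,\sigma}=[j,1_\sigma,j]$ are idempotent, and the product of two distinct ones is $0$. For $A\in V$ define $A^\flat\in W$ as follows. Its sort $\sigma$ is a copy of $A\varepsilon_{0,\sigma}$, and an arrow $c$ acts as $[0,c,0]$.

\state{Lemma 5.2.}{\it Each finite presentation has a word problem solvable in linear time relative to $V$.}

\pf Let $A$ be presented by $(X,R)$, and write $XM$ for the free $M$-set on $X$. A \emph{link} is a pair $(Tw,T'w)$ of elements of $XM$, where $T=T'$ belongs to $R$ and $w\in M$. Then $A$ is the quotient of $XM$ by the equivalence relation $\sim$ generated by the links.

We first show that $A^\flat$ is finitely presented in $W$. The elements of sort $\sigma$ in $(XM)^\flat$ are the $\xi[i,c,0]$ with $c$ an arrow ending at $\sigma$, together with the $\xi0$. Thus $(XM)^\flat$ is the disjoint union of a free algebra on the finitely many generators $\xi[i,1_\sigma,0]$ and, for each $\xi$, an algebra with one element of each sort. So it is finitely presented.

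Suppose that two elements of $XM\varepsilon_{0,\sigma}$ are joined by a chain of links. Multiplying the chain by $\varepsilon_{0,\sigma}$ fixes its ends, and makes every multiplier $w$ either $0$ or of the form $[i,c,0]$ with $c$ an arrow. If $c$ starts at $\sigma'$, then $[i,c,0]=[i,1_{\sigma'},0]\,[0,c,0]$. Hence $A^\flat$ is obtained from $(XM)^\flat$ by imposing the links with $w=[i,1_{\sigma'},0]$ and, in each sort, the links with $w=0$. There are finitely many of these. Theorem 4.3 therefore applies to $A^\flat$.

Next we claim that, for $a,b\in XI$,
$$a\sim b\quad\mbox{if and only if}\quad a[j,1_\sigma,0]\sim b[j,1_\sigma,0]\ \mbox{ for all }j,\sigma.\eqno(**)$$
Only the ``if'' direction needs proof. The right side implies that $a0\sim b0$ and that $a\varepsilon_{j,\sigma}\sim b\varepsilon_{j,\sigma}$ for all $j,\sigma$. Choose $\varepsilon,\varepsilon'$ among these idempotents with $a\varepsilon=a$ and $b\varepsilon'=b$. If $\varepsilon=\varepsilon'$, we are done. Otherwise
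$$a=a\varepsilon\sim b\varepsilon=b0\sim a0=a\varepsilon'\sim b\varepsilon'=b.$$

Given two terms, convert their words to standard words. The set $XF$ is finite. So we may store the restriction of $\sim$ to $XF$, and store for each of its elements an equivalent element of $XI$ when one exists. This either settles the question or reduces it to the case $a,b\in XI$.

In that case $(**)$ is a bounded number of instances of the word problem for $A^\flat$. Their terms can be read off from the standard words, since each of the elements concerned is either some $\xi0$, or a generator of $A^\flat$ followed by the string occurring in the standard word.\eop

\sect{5.3 NON-UNIFORMITY OF THE WORD PROBLEM}

Choose words $w_0,w_1,w_2,w_3$ in $s$ and $t$ representing, in this order,
$$[0,f_\iota,0],\qquad[0,\tau_1,0],\qquad[0,f_\iota g,0],\qquad[0,f_\iota h,0].$$

\state{Lemma 5.3.}{\it The relation $\xi w_0w_1^d=\xi w_0$ entails $\xi w_2=\xi w_3$ in $V$ if and only if ${\cal P}_d$ entails $\xi f_\iota g=\xi f_\iota h$ in $W$.}

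\pf Suppose that the entailment holds in $W$, and that an element $a$ of $A\in V$ satisfies $aw_0w_1^d=aw_0$. Then $a\varepsilon_{0,\iota}$ satisfies the relation of ${\cal P}_d$ in $A^\flat$. Hence $aw_2=aw_3$.

Conversely, suppose that the entailment fails at an element $b_0$ of $B\in W$. Let $M$ act on $(B\times\Z/\nu\Z)\cup\{0\}$ as follows. Put $(b,i)w=(bc,j)$ if $w$ has a nonzero entry $c$ in position $(i,j)$ and $bc$ is defined, where $b1=b$. All other products are $0$. This is an action, by the rule for multiplying matrices. The element $(b_0,0)$ satisfies the relation, but its images under $w_2$ and $w_3$ differ.\eop

The consequences of a finite presentation in a finitely based variety can be enumerated uniformly. Theorem 3.1 and Lemmas 5.1--5.3 therefore give our main result.

\state{Theorem 5.4.}{\it There is a finitely based variety $V$, whose only operations are two unary ones, with the following properties.

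{\rm(i)} Every finitely presented algebra in $V$ has a word problem solvable in linear time.

{\rm(ii)} For certain fixed words $w_0,\ldots,w_3$, the set of $d\geq1$ for which the single relation $\xi w_0w_1^d=\xi w_0$ entails $\xi w_2=\xi w_3$ is a many-one complete r.e.\ set.

\noindent In particular, the word problem for $V$ is solvable but not uniformly solvable.}

\medskip
An equation of unary type involves at most two variables. So (i), applied to the free algebra on two generators, shows that the equational theory of $V$ is also decidable in linear time.

\sect{\S6. VARIETIES OF GROUPOIDS AND OF QUASIGROUPS}

A groupoid is an algebra with one binary operation. Quasigroups are taken with multiplication and both divisions as operations. In either kind of algebra define
$$xs=x(xx),\qquad xt=(xx)x.$$
Let $V_g$ and $V_q$ consist of the groupoids and the quasigroups, respectively, in which these two term operations satisfy the laws of $V$. Both varieties are finitely based. Interpreting other algebras in quasigroups is an idea of Mal'cev [7] and Pigozzi [11], and the stepwise completion of partial tables used below is Evans' method [4, 5].

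We give the argument for quasigroups. For groupoids, omit conditions (b) and (c), step (E3), and all mention of division.

\state{Definition.}A \emph{partial model} is a countable algebra $A\in V$ with a partial multiplication such that:

(a) if $aa$ is defined, then $a(aa)$ and $(aa)a$ are defined and equal $as$ and $at$, respectively;

(b) no row or column of the multiplication table contains a value twice;

(c) if $ab=as$ or $ba=at$ for some $b$, then $aa$ is defined.

\medskip
An \emph{elementary extension} adjoins to $A$ a disjoint free $M$-set on one new generator $z$, and enlarges the table in one of the following ways.

(E1) If $aa$ is undefined, put $aa=z$, $az=as$ and $za=at$.

(E2) If $a\neq b$ and $ab$ is undefined, put $ab=z$.

(E3) If $b$ is absent from row $a$ and $b\neq as$, put $az=b$. Or, if $b$ is absent from column $a$ and $b\neq at$, put $za=b$.

\state{Lemma 6.1.}{\it An elementary extension of a partial model $A$ is a partial model, and any missing product or quotient can be supplied by one such extension. Every map from $A$ to a member of $V_q$ which preserves $s$, $t$ and the defined products extends to a map of the same kind on the extension. Every partial model embeds in a member of $V_q$.}

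\pf Only (E1) defines a new square, and it supplies the entries required by (a). Condition (b) could fail only through the values $as$ and $at$ in (E1). By (c), these were absent from row $a$ and column $a$, respectively. Condition (c) holds for the new entries because $z$, $zs$ and $zt$ lie outside $A$, because (E1) defines $aa$, and because of the restrictions in (E3).

Steps (E1) and (E2) supply products. Step (E3) supplies quotients, except when $as$ is missing from row $a$ or $at$ from column $a$. In those cases $aa$ is undefined by (a), and (E1) supplies the quotient.

To extend a map, send $z$ to the product or quotient for which it was introduced, and use the freeness of $zM$.

Finally, perform countably many extensions, scheduled so that every missing product or quotient is eventually supplied. By (b) the union is a quasigroup. By (a) its term operations $s$ and $t$ are the given ones, so it lies in $V_q$.\eop

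\state{Theorem 6.2.}{\it Each of the finitely based varieties $V_g$ and $V_q$ has decidable equational theory and has solvable, but not uniformly solvable, word problem.}

\pf Every countable member of $V$, with the empty table, is a partial model, and so embeds in a member of $V_q$. Hence the entailments in Theorem 5.4(ii) hold in $V_q$ exactly when they hold in $V$. This rules out a uniform solution.

Now let $G$ be finitely presented in $V_q$. Let $B\subseteq G$ be the finite set of values of the generators and of the subterms of the relations, and put $B'=B\cup Bs\cup Bt$. Let $A$ be presented in $V$ by the generators $B'$ and by relations recording the values of $s$ and $t$ on $B$. The natural map $A\to G$ shows that these generators remain distinct in $A$.

For $a,b\in B$, define $ab$ in $A$ to be their product in $G$ if that product lies in $B$, or if $a\neq b$ and it lies in $B'$. Leave all other products undefined. We check that this is a partial model. If $aa$ is defined and differs from $a$, then $aa\in B$, and the two entries required by (a) are present. If $aa=a$, then $as=at=a$ in $G$, and hence in $A$, so (a) holds again. Condition (b) is inherited from $G$. If $ab=as$ or $ba=at$, cancellation in $G$ gives $aa=b\in B$, which proves (c).

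The table is finite, and equality in $A$ is decidable by Theorem 5.4(i). Both properties persist under finitely many elementary extensions. Given two terms, evaluate them from the inside outwards, making an elementary extension whenever a product or quotient is missing.

If the two values agree, then the terms are equal in $G$, because the map $A\to G$ extends. If they differ, embed the current partial model in a member of $V_q$. The original table contains the evaluation of both sides of every defining relation of $G$, so these relations hold there. Thus the terms differ in $G$. This solves the word problem for $G$.

To decide an identity, apply the same procedure with $G$ free, starting from the free $M$-set on the variables and the empty table.\eop

\sect{\S7. VARIETIES OF ARBITRARY FINITE TYPE}

\state{Theorem 7.1.}{\it For a finite one-sorted type, the following are equivalent.

{\rm(i)} Some finitely based variety of this type has solvable, but not uniformly solvable, word problem.

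{\rm(ii)} The type contains at least two unary operations, or an operation of arity at least two.}

\pf Assume (ii). If there are two unary operations, impose on them the laws of $V$. Otherwise choose an operation of arity at least two, require it to depend only on its first two arguments, and impose the laws of $V_g$. Require every other operation of positive arity to be the first projection, and impose no laws on the constants. The constants then behave as finitely many extra generators, and (i) follows from Theorem 5.4 or Theorem 6.2.

Suppose that (ii) fails. Adding an identity operation if necessary, we may assume that the type consists of constants and exactly one unary operation $f$. Fix a finite basis of a variety of this type, and discard laws whose two sides are identical. If no remaining law contains a variable, add the laws to the given presentation and apply Evans' theorem.

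Otherwise the variety satisfies $\xi f^i\approx\xi f^j$ for some $i<j$. Indeed, a nontrivial law with the same variable on both sides already has this form. If a variable $\xi$ occurs on only one side, say in $\xi f^i$, then substituting $\xi f$ for $\xi$ gives $\xi f^{i+1}\approx\xi f^i$.

Given a finite presentation, add the relations $af^i=af^j$ for all generators and constants $a$. Add also all instances of the basis at the terms $af^l$ with $0\leq l<j$. In the algebra which these relations present with no laws, every element is the value of one of those terms. That algebra therefore satisfies the basis, and so it is the algebra originally presented in the variety. The new presentation is finite and is obtained effectively, so Evans' theorem gives a uniform solution. Thus (i) fails.\eop

\sect{REFERENCES.}

\noindent[1] C. Bodart. On finite extensions of lamplighter groups. arXiv:2507.13203 (2025).

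\noindent[2] S. Crvenkovi\'c and I. Dolinka. Undecidable varieties with solvable word problems II. Novi Sad J. Math. 26, no.~2 (1996) 21--30.

\noindent[3] D. Deli\'c. A finitely axiomatizable undecidable equational theory with recursively solvable word problems. Trans. Amer. Math. Soc. 352 (2000) 3065--3101. See also Some Problems in General Algebra, Ph.D. thesis, University of Waterloo, 1998.

\noindent[4] T. Evans. The word problem for abstract algebras. J. London Math. Soc. 26 (1951) 64--71.

\noindent[5] T. Evans. Embeddability and the word problem. J. London Math. Soc. 28 (1953) 76--80.

\noindent[6] D. K\"onig, M. Lohrey and G. Zetzsche. Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups. arXiv:1507.05145 (2015).

\noindent[7] A. I. Mal'cev. Identical relations on varieties of quasigroups. Mat. Sbornik 69 (1966) 3--12.

\noindent[8] Yu. V. Matiyasevich. Hilbert's Tenth Problem. MIT Press, 1993.

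\noindent[9] A. H. Mekler, E. Nelson and S. Shelah. A variety with solvable, but not uniformly solvable, word problem. Proc. London Math. Soc. (3) 66 (1993) 225--256.

\noindent[10] B. H. Neumann. Embedding theorems for semigroups. J. London Math. Soc. 35 (1960) 184--192.

\noindent[11] D. Pigozzi. The universality of the variety of quasigroups. J. Austral. Math. Soc. (Series A) 21 (1976) 194--219.

\noindent[12] B. Wells. Pseudorecursive varieties and their implications for word problems. Ph.D. thesis, University of California, Berkeley, 1982.

\end{document}
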